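\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\db}{\bar\partial}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}

\begin{document}

\title[The Solenoidal Hodge Conjecture]{The Solenoidal Hodge Conjecture: a proof for surfaces and a projective counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

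\begin{abstract}
Mu\~noz and P\'erez Marco conjectured that every real $(p,p)$-class on a compact K\"ahler manifold is represented by a complex immersed solenoid. We prove this for all K\"ahler surfaces, where every K\"ahler class is realized by a minimal uniquely ergodic solenoid, and for classes of complex dimension one on all projective manifolds. We then show that the conjecture is false in general: for every $p\geq 1$ it fails on simply connected projective manifolds of all large dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. An analytic subvariety of codimension $p$ has a cohomology class which is integral and of type $(p,p)$. These classes usually span only a small part of $H^{p,p}(M,\RR)$. For $p=1$ they lie in the real N\'eron--Severi space $\NS(M)_\RR$, and a very general K3 surface contains no curve at all although $h^{1,1}=20$. One would like to know whether the remaining classes are also carried by holomorphic objects.

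\medskip

In the smooth category the corresponding question is well understood. Following Schwartzman \cite{Sc}, Ruelle and Sullivan \cite{RS} attached in 1975 a real homology class to an oriented measured lamination. In 2009, Mu\~noz and P\'erez Marco \cite{MPM} proved that all real homology classes arise in this way, provided that one allows immersions $f:S_\mu\to M$ of abstract compact measured laminations, called solenoids. Their solenoids are minimal and uniquely ergodic. When the leaves are holomorphically immersed, the solenoid is called complex, and its class has type $(p,p)$. This led them to the following statement \cite[Conjecture 1.4]{MPM}.

\begin{conjecture}\textbf{\em (Solenoidal Hodge Conjecture)}\label{conj}
On a compact K\"ahler manifold, every class in $H^{p,p}(M,\RR)$ is the class of a complex immersed solenoid of complex codimension $p$.
\end{conjecture}

Signs must be allowed here, as in the usual Hodge conjecture, since otherwise the negative of a K\"ahler class would be a trivial counterexample. So an open and closed part of $S$ may carry the orientation opposite to the complex one. The conjecture then says that the classes of complex immersed solenoids span $H^{p,p}(M,\RR)$.

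It is observed in \cite{MPM} that the conjecture holds for complex tori. We know of no earlier general result on classes outside the span of analytic cycles. The closest work is that of Deroin, who constructed approximately holomorphic solenoids in $\PP^2$ \cite{De1} and holomorphic immersions of laminations in projective spaces \cite{De2}, the examples of Forn\ae ss, Sibony and Wold \cite{FSW}, and the restrictions on embedded laminations found by Kaufmann \cite{Ka}. Our first result is a holomorphic form of the realization theorem of \cite{MPM}.

\begin{theorem}\textbf{\em (Holomorphic Realization Theorem)}\label{thm:A}
Let $\omega$ be a K\"ahler form on a compact connected complex surface $M$. Then $[\omega]$ is the class of a minimal, uniquely ergodic complex immersed solenoid $f:S_\mu\to M$, with the complex orientation and with Cantor transversals. The current $(f,S_\mu)$ can be taken arbitrarily close to $\omega$ in the weak topology.
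\end{theorem}

The surface need not be projective, and it need not contain any compact curve. The solenoids are of class $C^{\infty,0}$. They cannot be embedded, because $[\omega]^2\neq 0$ (see \cite[Proposition 1.2]{MPM}).

\begin{corollary}\label{cor:A}
Conjecture \ref{conj} holds for every compact K\"ahler surface. It holds for $p=n-1$ on every projective manifold of dimension $n$.
\end{corollary}

For leaves of large dimension the answer is the opposite one.

\begin{theorem}\textbf{\em (Non-realization Theorem)}\label{thm:B}
There is a simply connected projective manifold $X$ of dimension $16$, with $h^{1,1}(X)=22$ and Picard number $3$, with the following properties.
\begin{enumerate}
\item The class of every complex immersed solenoid of codimension one in $X$ lies in $\NS(X)_\RR$.
\item Let $\beta\in H^{1,1}(X,\RR)\setminus\NS(X)_\RR$, $p\geq 1$ and $m\geq 3p+1$. Then the class $\beta\x[\omega_{FS}]^{p-1}$ on $X\x\PP^m$ is not a real linear combination of classes of complex immersed solenoids.
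\end{enumerate}
In particular, conjecture \ref{conj} fails for all $p\geq 1$ and $n\geq 3p+17$.
\end{theorem}

Here nothing beyond continuity is assumed in the transversal direction, and the transversals may have infinite dimension. The classes in question are irrational, so the theorem has no bearing on the usual Hodge conjecture. We do not determine the smallest dimension of a counterexample, and we leave open the case $p=n-1$ on non-projective manifolds of dimension $n\geq3$.

\medskip

{\bf Ideas of the proofs.}
For theorem \ref{thm:A} we write a large multiple of $[\omega]$ as the mean of a sequence of integral classes $c_j$, $j\in\ZZ$, and we represent each $c_j$ by an approximately holomorphic curve of Donaldson \cite{Do}. (Such integral approximations of a K\"ahler class were used in \cite{La,Po}.) The $(0,2)$-part of $c_j$ prevents this curve from being holomorphic. We join each curve to the next one by small necks, which gives a chain like those of \cite[Section 4]{MPM}. The point is that the necks can pass the obstruction from one curve to the next. The partial sums of the obstructions are bounded, so the infinite chain can be made exactly holomorphic.

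For theorem \ref{thm:B} we use the connectedness principle of Fulton and Hansen \cite{FH}: a leaf of small codimension can meet a projective space only along compact sets. We take for $X$ the Hilbert square of a manifold containing a suitable $\PP^4$. Then $X$ has enough projective spaces to force the class of a solenoid to be an average of algebraic classes. The version of the connectedness principle that we need is proved in the appendix.

\section{Complex solenoids and solenoidal cycles}\label{sec:def}

We follow \cite[Section 2]{MPM}. A solenoid is a compact space $S$ with an atlas of flow-boxes $D^k\x T$ whose changes of charts preserve the plaques $D^k\x\{t\}$. A transversal measure $\mu$ is a holonomy invariant family of locally finite measures on the transversals. The solenoid is minimal if all leaves are dense. It is uniquely ergodic if it has a single transversal measure up to scalars, and this measure has full support.

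A complex immersed solenoid is a measured solenoid with a map $f:S\to M$ which is continuous together with its leafwise differential, and which immerses each leaf as a complex submanifold. Integration over the plaques and then against $\mu$ defines a closed current $(f,S_\mu)$. We identify its homology class with the Poincar\'e dual class. From now on leaves have the complex orientation.

The rest of this section is needed only for theorem \ref{thm:B}. We shall pull solenoids back and push them forward, so we must allow singular plaques.

Let $M$ be a compact complex manifold, $U\subset M$ an open set, and $T$ a locally compact metrizable space with a locally finite measure. A family $D=(D_t)_{t\in T}$ of effective analytic cycles of codimension $p$ in $U$, with integer multiplicities and possibly zero, is \emph{continuous} if the currents $[D_t]$ depend continuously on $t$. In that case the set
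$$|D|=\{(z,t)\ ;\ z\in|D_t|\}$$
is closed in $U\x T$, by Lelong's lower bound for the volume, and its projection to $T$ is an open map.

\begin{definition}\textbf{\em (Solenoidal cycle)}
A solenoidal cycle of codimension $p$ on $M$ is a compact metrizable space $A$ with a continuous map $f:A\to M$ and a covering by charts. A chart is an open set $A_i\subset A$ with a homeomorphism
$$(f,\tau_i):A_i\to|D_i|\subset U_i\x T_i,$$
where $D_i$ is a continuous family as above. For each $a\in A_i\cap A_j$ we require a measure preserving homeomorphism $\gamma$ between neighbourhoods of $\tau_i(a)$ and $\tau_j(a)$ such that $\tau_j=\gamma\circ\tau_i$ near $a$, and $D_{j,\gamma(t)}=D_{i,t}$ on a fixed neighbourhood of $f(a)$ for $t$ near $\tau_i(a)$. If $p=1$ we speak of a solenoidal divisor.
\end{definition}

Every complex immersed solenoid is a solenoidal cycle, since its plaques are locally graphs of holomorphic maps depending continuously on $t$.

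We use the maximal atlas. We call $U_i$ the \emph{base} of the chart, and we say that the chart is \emph{over} a set $C\subset M$ if $C\subset U_i$. The fibres of the $\tau_i$ are the plaques. Their open subsets generate the \emph{leaf topology}, in which $A$ is a reduced complex space. A \emph{transversal coordinate} is a map, defined on an open subset of $A$, which is locally of the form $\gamma\circ\tau_i$ with $\gamma$ a measure preserving open embedding. Since $\tau_i$ is open, the germ of $\gamma$ is uniquely determined, and it is locally constant along plaques.

If $(\chi_i)$ is a partition of unity on $A$ subordinate to finitely many charts, the positive current
\begin{equation}\label{eq:current}
[A]=\sum_i\int_{T_i}\chi_i\,[D_{i,t}]\,d\mu(t)
\end{equation}
does not depend on the choices. For a solenoid it equals $(f,S_\mu)$.

\begin{lemma}\label{lem:partition}
Let $C\subset M$ be compact, and let $f^{-1}(C)$ be covered by finitely many charts over $C$. Then \eqref{eq:current} holds on a neighbourhood $N$ of $C$ with these charts, and with functions $\chi_i$ which are locally constant on each $|D_{i,t}|\cap N$. In particular, $[A]$ is closed.
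\end{lemma}

\begin{proof}
Take compactly supported continuous functions $\psi_i\geq0$ on $T_i$. The support of $\psi_i\circ\tau_i$ is proper over $U_i$. So its extension by zero to $f^{-1}(U_i)$ is continuous, and locally constant in the leaf topology. We can arrange that the sum of these functions is positive on $f^{-1}(C)$, hence on some $f^{-1}(N)$, and we divide by the sum. For the last assertion let $C$ be a point.
\end{proof}

\begin{lemma}\label{lem:chart}
Let $C\subset M$ and $H\subset f^{-1}(C)$ be compact, and let $\tau$ be a transversal coordinate defined near $H$. Suppose that $(f,\tau)$ is injective on $H$, and that $H$ is open in $(f,\tau)^{-1}(C\x\tau(H))$. Then $H$ has arbitrarily small neighbourhoods which are charts over $C$ with coordinate $\tau$.
\end{lemma}

\begin{proof}
The map $(f,\tau)$ is locally injective. So it is injective on the closure of any small open neighbourhood $O$ of $H$, and we may assume that $\overline O\cap(f,\tau)^{-1}(C\x\tau(H))=H$. The compact set $(f,\tau)(\bd O)$ then misses a product neighbourhood $N\x T'$ of $C\x\tau(H)$. Hence $O\cap(f,\tau)^{-1}(N\x T')$ is mapped homeomorphically onto a closed subset of $N\x T'$. Near each of its points this subset is the support of a continuous family given by a chart, and these families agree on overlaps.
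\end{proof}

\section{Realization of $H^{1,1}(M,\RR)$ for surfaces}\label{sec:surfaces}

Let $(M,\omega)$ be a compact connected K\"ahler surface with metric $g$. Identify $H^2(M,\RR)$ with $\RR^{b_2}$ so that the integral classes form $\ZZ^{b_2}$. Let $k\to\infty$ along a sequence of real numbers such that
$$\theta=k[\omega]\notin\QQ^{b_2}.$$
Unless we say otherwise, distances and norms refer to the metric $g_k=kg$. We write $\|\cdot\|_r$ for the supremum of the $C^{r,1/2}$ H\"older norms on unit balls. The constants $C,c>0$ do not depend on $k$, which is always assumed to be large.

\subsection{The transversal}

\begin{lemma}\label{lem:K}
There are a Cantor set $K$, a minimal uniquely ergodic homeomorphism $h:K\to K$, and continuous maps $x:K\to[0,1]^{b_2}$ and $\iota:K\to\ZZ/3$, such that
$$x(h\xi)\equiv x(\xi)+\theta \pmod{\ZZ^{b_2}},\qquad \iota(h\xi)=\iota(\xi)+1.$$
\end{lemma}

\begin{proof}
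This is the Sturmian construction. Choose $y$ such that no coordinate of any $y+j\theta$, $j\in\ZZ$, is an integer. Let $K\subset([0,1]^{b_2}\x\ZZ/3)^\ZZ$ be the orbit closure, under the shift $h$, of $\xi^0=(\{y+j\theta\},j)_{j}$, where the braces denote fractional parts. Let $(x,\iota)$ be the term of index $0$.

Reduction modulo $\ZZ^{b_2}$ maps $K$ onto an orbit closure of the translation by $(\theta,1)$, which is minimal and uniquely ergodic. There is exactly one preimage over each point whose orbit has no vanishing coordinate in $(\RR/\ZZ)^{b_2}$. Such points have full measure and include the image of $\xi^0$. Therefore $h$ is uniquely ergodic and minimal.

On a connected subset of $K$ the differences $x\circ h^j-x$ and the map $\iota$ are constant. So two of its points differ by a constant sequence $v\in\RR^{b_2}$. If $\theta_i$ is irrational, the $i$-th coordinates of both sequences are dense in $[0,1]$, so $v_i=0$. If $\theta_i$ is rational, $x_i$ takes finitely many values, and again $v_i=0$. Thus $K$ is totally disconnected. Being infinite and minimal, it is a Cantor set.
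\end{proof}

Let $\mu$ be the invariant probability measure, and put
\begin{equation}\label{eq:c}
c_\xi=\theta+x(h^{-1}\xi)-x(\xi)\in\ZZ^{b_2},\qquad\text{so that}\quad\int_Kc_\xi\,d\mu=\theta.
\end{equation}
The \emph{label} of $\xi$ is $(c_\xi-\lfloor\theta\rfloor,\iota(\xi))$. It is a locally constant function with values in the finite set $I=\{-1,0,1\}^{b_2}\x\ZZ/3$, which is independent of $k$. The labels of $h^{-1}\xi$, $\xi$ and $h\xi$ are distinct.

\subsection{Approximately holomorphic curves}

For $\nu=(v,i)\in I$, let $L_\nu$ be a smooth Hermitian line bundle with real Chern class $\lfloor\theta\rfloor+v$. Give it a unitary connection with harmonic curvature $F_\nu$. Then $\frac{i}{2\pi}F_\nu-k\omega$ is $O(k^{-1})$ in every $C^r$ norm for $g_k$. We write $\db$ for the $(0,1)$-part of the connection, so $\db^2=F_\nu^{0,2}$.

A section $\sigma$ of a vector bundle is $\eta$-transverse if $\nabla\sigma$ has a right inverse of norm less than $\eta^{-1}$ wherever $|\sigma|\leq\eta$. A sequence of sections is asymptotically holomorphic if $\sigma=O(1)$ and $\db\sigma=O(k^{-1/2})$ in every $C^r$ norm. We use Donaldson's transversality theorem in the form given by Auroux \cite[Theorem 1.1]{Au}. It applies to direct sums of line bundles whose curvatures, measured with $g$, satisfy $iF(v,Jv)\geq k|v|^2$, $|F^{0,2}|\leq Ck^{1/2}$ and $|\nabla^rF|\leq C_rk$. It says that asymptotically holomorphic sections have arbitrarily $C^1$-small asymptotically holomorphic perturbations which are $\eta$-transverse, with $\eta>0$ independent of $k$.

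Uniform transversality survives $C^1$-small perturbations. So finitely many applications of the theorem give asymptotically holomorphic sections $\sigma_\nu$ of $L_\nu$ such that $(\sigma_\nu)_{\nu\in J}$ is $\eta$-transverse for every $J\subset I$ with one, two or three elements. For three elements this means that its norm exceeds $\eta$ everywhere.

The surface $\{\sigma_\nu=0\}$ is connected, by the following argument from \cite{Do}. At a critical point of $\log|\sigma_\nu|^2$ we have $|\bd\sigma_\nu|=|\db\sigma_\nu|=O(k^{-1/2})$. Hence $|\sigma_\nu|>\eta$ there, and $i\bd\db\log|\sigma_\nu|^2=-iF_\nu^{1,1}+O(k^{-1/2})$ is negative definite. By Morse theory, $M$ is obtained from a tubular neighbourhood of $\{\sigma_\nu=0\}$ by attaching cells of dimension at least $2$.

A \emph{node} is a common zero $e$ of two sections $\sigma_\nu,\sigma_{\nu'}$ with $\nu\neq\nu'$. Fix a small $\rho>0$, independent of $k$, with the following properties. The balls $B(e,4\rho)$ about all the nodes are pairwise disjoint. On $B(e,4\rho)$ the derivative $\nabla(\sigma_\nu,\sigma_{\nu'})$ has a uniformly bounded inverse, $|\sigma_\nu|+|\sigma_{\nu'}|\geq c\,d(\cdot,e)$, and the two zero sets are nearly flat discs. Put $B_e=B(e,2\rho)$. Take cut-off functions $\chi_e$, with uniformly bounded derivatives, equal to $1$ on $B(e,\rho)$ and supported in $B(e,3\rho/2)$.

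We write $L_\xi,F_\xi,\sigma_\xi$ for the objects attached to the label of $\xi$, and we set
$$Z_\xi=\{\sigma_\xi=\sigma_{h\xi}=0\}.$$
The sets $Z_\xi$ and $Z_{h\xi}$ are disjoint. Since $c_\xi\cdot c_{h\xi}=k^2\int\omega^2+O(k)$ and the nodes are separated,
\begin{equation}\label{eq:count}
ck^2\leq\#Z_\xi\leq Ck^2.
\end{equation}

Let $E$ be the space of holomorphic $2$-forms on $M$, with a fixed Hermitian norm.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item On the $(0,2)$-forms $\kappa$ with $\int\Omega\wedge\kappa=0$ for all $\Omega\in E$, there is a linear operator $Q$ with $\db Q\kappa=\kappa$ and $\|Q\kappa\|_1\leq Ck^{1/2}\|\kappa\|_0$.
\item For $q=1,2$, the operator $\Delta=\db\db^*+\db^*\db$ is invertible on $L_\nu$-valued $(0,q)$-forms, and $\|v\|_{r+2}\leq C\|\Delta v\|_r$ for $r=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $Q=\db^*G$, where $G$ is the Green operator of $g$. It is bounded for the sup norms of $g$, which gives $\sup|Q\kappa|\leq Ck^{1/2}\sup|\kappa|$ for $g_k$. Now apply the Schauder estimates on unit balls to the elliptic system $\db a=\kappa$, $\db^*a=0$.

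(2) The Bochner--Kodaira--Nakano identity holds for any unitary connection over a K\"ahler manifold, with curvature term $[iF^{1,1},\Lambda]$. View $v$ as a $(2,q)$-form with values in $L_\nu\otimes K_M^{-1}$. We get $\Delta\geq2\pi q-O(k^{-1})\geq1$ on $L^2$. For $z\in M$ and $\psi=e^{-\epsilon d(z,\cdot)}$, integration by parts gives
$$\operatorname{Re}\langle\Delta v,\psi^2v\rangle_{L^2}\geq(1-C\epsilon^2)\|\psi v\|^2_{L^2}.$$
Fix a small $\epsilon$. Balls of radius $R$ have volume at most $CR^4$, so $\|\psi v\|_{L^2}\leq2\|\psi\Delta v\|_{L^2}\leq C\sup|\Delta v|$. The interior Schauder estimates near $z$ finish the proof.
\end{proof}

\subsection{The necks}

Let $\cU$ be the complete metric space of families $(a_\xi,s_\xi)_{\xi\in K}$, continuous in $\xi$ for $\|\cdot\|_1$, where $a_\xi$ is a $(0,1)$-form, $s_\xi$ is a section of $L_\xi$, and
$$\|a_\xi\|_1\leq k^{-1/4},\qquad\|s_\xi-\sigma_\xi\|_1\leq k^{-1/4}.$$
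Given such a family, let $D$ denote the operator $\db+a_\xi$ on $L_\xi$, and also the induced operators on duals and tensor products.

Fix $\xi$ and $e\in Z_\xi$, and abbreviate $s=s_\xi$, $s'=s_{h\xi}$. Near $e$ we use holomorphic coordinates $(z_1,z_2)$, unitary for $g_k$ at $e$, obtained from a fixed finite atlas by affine changes. Let $\varepsilon_e$ be a radially parallel unit section of $L_\xi\otimes L_{h\xi}$ on $B(e,4\rho)$, and write $D\varepsilon_e=\alpha\,\varepsilon_e$. The usual proof of the Dolbeault lemma gives a fixed linear operator $P$, from $(0,1)$-forms on $B(e,4\rho)$ to functions on $B_e$, which is bounded for $\|\cdot\|_1$ and satisfies $\db P\alpha=\alpha$ whenever $\db\alpha=0$. Put
$$w_e=e^{-P\alpha}\varepsilon_e.$$
Then $c\leq|w_e|\leq C$. Moreover $Dw_e=0$, provided that $D^2=0$ on $L_\xi\otimes L_{h\xi}$ over $B(e,4\rho)$.

On the support of $\db\chi_e$ we have $|s|+|s'|\geq c$. There we define sections of the dual bundles by
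$$u=\frac{\langle\cdot,s\rangle}{|s|^2+|s'|^2},\qquad u'=\frac{\langle\cdot,s'\rangle}{|s|^2+|s'|^2},\qquad\text{so that}\quad us+u's'=1.$$
We obtain a scalar $(0,2)$-form $\kappa_e$ and a functional $\ell_e\in E^*$,
$$\kappa_e=w_e\,(u\,Du'-u'\,Du)\wedge\db\chi_e,\qquad\ell_e(\Omega)=\int_M\Omega\wedge\kappa_e.$$
As functions on $\cU$, the objects $w_e,u,u'$ are uniformly bounded and uniformly Lipschitz for $\|\cdot\|_1$, and so is $\kappa_e$ for $\|\cdot\|_0$. Hence $\ell_e$ has norm and Lipschitz constant $O(k^{-1})$.

\begin{lemma}\label{lem:gram}
For all $\Omega\in E$ we have $\sum_{e\in Z_\xi}|\ell_e(\Omega)|^2\geq c\|\Omega\|^2$, uniformly on $\cU$.
\end{lemma}

\begin{proof}
First we show that $J_e=\int dz_1\wedge dz_2\wedge\kappa_e$ is bounded away from $0$. Along any sequence with $k\to\infty$, a subsequence of the data converges in $C^1$ on $B_e$. In the limit the operators $D$ are integrable, the sections $s,s',w_e$ are holomorphic, and $(s,s')$ has a single zero, which is transverse. The form $uDu'-u'Du$ is, up to sign, a Dolbeault representative of the \v Cech cocycle $1/(ss')$. By the residue formula \cite[Section 5.1]{GH}, the limit of $J_e$ is $\pm4\pi^2w_e/\det(\bd(s,s')/\bd z)$ evaluated at that zero. This is not $0$.

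It follows that $k|\ell_e(\Omega)|\geq c|\Omega(e)|_g-Ck^{-1/2}\|\Omega\|$. By \eqref{eq:count}, the disjoint balls $B_e$, $e\in Z_\xi$, have total $g$-volume at least some $c_0>0$. By compactness of the unit sphere of $E$, there is $\epsilon>0$ such that $\{|\Omega|_g\leq2\epsilon\}$ has $g$-volume less than $c_0/2$ whenever $\|\Omega\|=1$. This set contains every $B_e$ with $|\Omega(e)|_g\leq\epsilon$. Thus at least $ck^2$ points of $Z_\xi$ satisfy $|\Omega(e)|_g>\epsilon$, and the lemma follows.
\end{proof}

Define $\lambda_\xi\in E^*$ by $\lambda_\xi(\Omega)=2\pi i\int_Mx(\xi)\cup[\Omega]$. This is the part of the obstruction which has to pass from $\xi$ to $h\xi$. It is bounded independently of $k$. As $\theta$ has type $(1,1)$, formula \eqref{eq:c} gives
\begin{equation}\label{eq:flux}
\int_M\Omega\wedge F_\xi^{0,2}=\lambda_\xi(\Omega)-\lambda_{h^{-1}\xi}(\Omega).
\end{equation}

\begin{lemma}\label{lem:t}
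There are numbers $t_e\in\CC$, $e\in Z_\xi$, depending continuously on $\xi$ and on the point of $\cU$, with Lipschitz constant $O(k^{-7/8})$ on $\cU$, such that
$$\sum_{e\in Z_\xi}t_e\ell_e=\lambda_\xi,\qquad\tfrac12k^{-7/8}\leq|t_e|\leq2k^{-7/8}.$$
\end{lemma}

\begin{proof}
Let $\Lambda:\CC^{Z_\xi}\to E^*$ be the map $t\mapsto\sum t_e\ell_e$. At the centre $(0,\sigma)$ of $\cU$ it depends only on the labels of $\xi$ and $h\xi$. Averaging over signs, we find $t^0_e=\pm k^{-7/8}$, depending only on these labels, such that at the centre
$$|\Lambda t^0|\leq k^{-7/8}\Big(\sum|\ell_e|^2\Big)^{1/2}\leq Ck^{-7/8}.$$
The function $\Lambda t^0$ has Lipschitz constant $O(k^2k^{-1}k^{-7/8})=O(k^{1/8})$, so it is $O(k^{-1/8})$ on all of $\cU$. The operator $\Lambda\Lambda^*$ is uniformly Lipschitz, and it has a uniformly bounded inverse by lemma \ref{lem:gram}. Set
$$t=t^0+\Lambda^*(\Lambda\Lambda^*)^{-1}(\lambda_\xi-\Lambda t^0).$$
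Each coordinate of $\Lambda^*$ has norm and Lipschitz constant $O(k^{-1})$. So $t_e-t_e^0$ is $O(k^{-1})$ and has Lipschitz constant $O(k^{-7/8})$. (If $E=0$, then $t=t^0$.)
\end{proof}

Summing over $e\in Z_\xi$, we put
$$w_\xi=\sum t_e\chi_ew_e,\qquad\varphi_\xi=\sum t_ew_e\db\chi_e,\qquad\kappa_\xi=\sum t_e\kappa_e.$$
Finally let $b_\xi=u'\varphi_\xi$ and $b'_\xi=u\varphi_\xi$. These are $(0,1)$-forms with values in $L_\xi$ and $L_{h\xi}$ respectively.

\begin{proposition}\label{prop:solve}
There is a point of $\cU$ such that, for all $\xi\in K$,
\begin{align}
F_\xi^{0,2}+\db a_\xi&=\kappa_\xi-\kappa_{h^{-1}\xi},\label{eq:one}\\
Ds_\xi&=b_\xi+b'_{h^{-1}\xi}.\label{eq:two}
\end{align}
At this point $Dw_e=0$ for all $e\in Z_\xi$.
\end{proposition}

\begin{proof}
Define a map $(a,s)\mapsto(\hat a,\hat s)$ on $\cU$ by
$$\hat a_\xi=Q(\kappa_\xi-\kappa_{h^{-1}\xi}-F_\xi^{0,2}),\qquad\hat s_\xi=\sigma_\xi+\db^*\Delta^{-1}y_\xi,$$
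where $y_\xi=b_\xi+b'_{h^{-1}\xi}-\hat a_\xi s_\xi-\db\sigma_\xi$. The argument of $Q$ is admissible by \eqref{eq:flux} and lemma \ref{lem:t}. The forms $\kappa_\xi$ (for $\|\cdot\|_0$) and $b_\xi,b'_\xi$ (for $\|\cdot\|_1$) have norms and Lipschitz constants $O(k^{-7/8})$. By lemma \ref{lem:linear}, first $\hat a_\xi$ and then $\hat s_\xi-\sigma_\xi$ have norms and Lipschitz constants $O(k^{-3/8})$. So the map is a contraction of $\cU$. Its fixed point satisfies \eqref{eq:one}, and $s_\xi$ is of class $C^{2,1/2}$.

Adding \eqref{eq:one} for $\xi$ and $h\xi$, we get $D^2=\kappa_{h\xi}-\kappa_{h^{-1}\xi}$ on $L_\xi\otimes L_{h\xi}$. This vanishes on $B(e,4\rho)$ for $e\in Z_\xi$. Hence $Dw_e=0$ and $D\varphi_\xi=0$.

It remains to see that $r_\xi=Ds_\xi-b_\xi-b'_{h^{-1}\xi}$ vanishes. We argue as in Kuranishi's method. We have $r_\xi=\db\db^*\Delta^{-1}y_\xi-y_\xi=-\db^*v$, where $v=\db\Delta^{-1}y_\xi$. Since $v$ has type $(0,2)$, we get $\db r_\xi=-\Delta v$, and therefore
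\begin{equation}\label{eq:res}
\|r_\xi\|_1\leq C\|v\|_2\leq C\|\db r_\xi\|_0.
\end{equation}
On the support of $\varphi_\xi$, differentiation of $us+u's'=1$ gives
\begin{align*}
Du'&=s\,(uDu'-u'Du)-u'(uDs+u'Ds'),\\
Du&=-s'(uDu'-u'Du)-u\,(uDs+u'Ds').
\end{align*}
There $Ds=r_\xi+b_\xi$ and $Ds'=r_{h\xi}+b'_\xi$, while $b_\xi\wedge\varphi_\xi=b'_\xi\wedge\varphi_\xi=0$. Taking the product with $\varphi_\xi$ we find
\begin{align*}
Db_\xi&=s_\xi\kappa_\xi-u'(ur_\xi+u'r_{h\xi})\wedge\varphi_\xi,\\
Db'_\xi&=-s_{h\xi}\kappa_\xi-u\,(ur_\xi+u'r_{h\xi})\wedge\varphi_\xi.
\end{align*}
By \eqref{eq:one}, $Dr_\xi=(\kappa_\xi-\kappa_{h^{-1}\xi})s_\xi-Db_\xi-Db'_{h^{-1}\xi}$, and all the terms containing $\kappa$ cancel. Since $\db r_\xi=Dr_\xi-a_\xi\wedge r_\xi$, we conclude that
$$\sup_\xi\|\db r_\xi\|_0\leq C(k^{-7/8}+k^{-1/4})\sup_\xi\|r_\xi\|_1.$$
Together with \eqref{eq:res}, this forces $r_\xi=0$ for all $\xi$.
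\end{proof}

\subsection{The solenoid}

\begin{proof}[Proof of theorem \ref{thm:A}]
Take the solution given by proposition \ref{prop:solve}. The zero set $C_\xi=\{s_\xi=0\}$ is uniformly transverse and isotopic to $\{\sigma_\xi=0\}$. So it is a connected surface of class $c_\xi$. By \eqref{eq:two}, $Ds_\xi=0$ outside the balls $B(e,3\rho/2)$ with $e\in Z_\xi\cup Z_{h^{-1}\xi}$. There $C_\xi$ has complex tangent spaces, and hence it is a holomorphic curve.

On $B_e$, for $e\in Z_\xi$, consider $\Phi_\xi=ss'-w_\xi$. We have
$$D\Phi_\xi=b_\xi s'+s\,b'_\xi-\varphi_\xi=(u's'+us-1)\varphi_\xi=0,$$
so $\Phi_\xi/w_e$ is a holomorphic function. At any of its zeros $|s|+|s'|\geq ck^{-7/16}$. Indeed, in $B(e,\rho)$ we have $|s||s'|=|t_ew_e|$, and elsewhere $|s|+|s'|\geq c$. Thus at these zeros
$$|\nabla\Phi_\xi|\geq c(|s|+|s'|)-Ck^{-7/8}>0.$$
As $k\to\infty$, every limit of $\Phi_\xi/w_e$ defines two discs crossing at an ordinary double point. So the smooth curve $\{\Phi_\xi=0\}\subset B_e$ is a smoothing of this double point, that is, an annulus. Near $\bd B_e$ it coincides with $C_\xi\cup C_{h\xi}$.

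Remove from $C_\xi$ the discs $C_\xi\cap B_e$ for $e\in Z_\xi\cup Z_{h^{-1}\xi}$, and add the closed annuli $\{\Phi_\xi=0\}\cap\overline B_e$ for $e\in Z_\xi$. We get a compact connected holomorphic curve $\Sigma_\xi$ with boundary $\Gamma_\xi\cup\Gamma_{h\xi}$, where
$$\Gamma_\xi=C_\xi\cap\bigcup_{e\in Z_{h^{-1}\xi}}\bd B_e.$$
Near $\Gamma_{h\xi}$, the curves $\Sigma_\xi$ and $\Sigma_{h\xi}$ are the two sides of $\Gamma_{h\xi}$ in $C_{h\xi}$. Define
$$S=\{(\xi,z)\ ;\ \xi\in K,\ z\in\Sigma_\xi\}\big/\ (\xi,z)\sim(h\xi,z)\ \text{ for }z\in\Gamma_{h\xi},$$
and $f(\xi,z)=z$. This is a compact Hausdorff space. Locally it is the zero set of $s_\xi$ or of $\Phi_\xi$, and these sections depend continuously on $\xi$ in the $C^1$ topology. By the implicit function theorem, $S$ is locally a family of holomorphic graphs depending continuously on $\xi$. So $f:S\to M$ is a complex immersed solenoid of class $C^{\infty,0}$, with transversal $K$. As the $\Sigma_\xi$ are connected, the holonomy pseudo-group is generated by $h$. Hence $S$ is minimal and uniquely ergodic.

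We compare the closed currents
$$(f,S_\mu)=\int_K[\Sigma_\xi]\,d\mu\qquad\text{and}\qquad\Theta=\int_K[C_\xi]\,d\mu.$$
Their difference is a sum of closed currents supported in the disjoint balls $\overline B_e$, so it is exact. By \eqref{eq:c}, the class of $(f,S_{\mu/k})$ is $[\omega]$.

For the approximation statement we measure with $g$. There are $O(k^2)$ balls, of radius $O(k^{-1/2})$, and the difference has mass $O(k^{-1})$ in each of them. By the cone construction, $(f,S_\mu)-\Theta$ is the boundary of a current of mass $O(k^{1/2})$. By the Poincar\'e--Lelong formula, $[C_\xi]-\frac i{2\pi}F_\xi$ is the differential of a form bounded by $C|\nabla s_\xi|_g/|s_\xi|\leq Ck^{1/2}/|s_\xi|$. Uniform transversality gives $\int_M|s_\xi|^{-1}\,d\mathrm{vol}_g\leq C$. Therefore $(f,S_{\mu/k})\to\omega$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:A}]
The cases $p=0$ and $p=n$ are trivial. On a K\"ahler surface every real $(1,1)$-class is a difference of two K\"ahler classes, so theorem \ref{thm:A} applies. If $M$ is projective and $n\geq3$, let $j:M'\hookrightarrow M$ be a smooth surface cut out by hyperplanes. By the Lefschetz theorem, $j^*$ is injective on $H^{1,1}(M,\RR)$. By duality, $j_*:H^{1,1}(M',\RR)\to H^{n-1,n-1}(M,\RR)$ is onto. It remains to compose the immersions with $j$.
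\end{proof}

\section{Solenoidal cycles near a projective space}\label{sec:near}

In this section $f:A\to M$ is a solenoidal cycle of codimension $p\geq1$, and $m\geq3p+1$. If $P\subset M$ is a compact submanifold, a \emph{component over $P$} is a connected component of $f^{-1}(P)$ for the leaf topology.

\begin{proposition}\label{prop:near}
Let $P\subset M$ be a submanifold isomorphic to $\PP^m$, and let $H$ be a component over $P$.
\begin{enumerate}
\item $H$ is compact, and it has arbitrarily small neighbourhoods in $A$ which are charts over $P$.
\item In any chart over $P$, each non-empty set $|D_t|\cap P$ is one component over $P$.
\item Two charts over $P$ containing $H$ define the same family near $P\x\tau(H)$, up to a measure preserving change of the transversal coordinate $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
The irreducible components of the complex space $H$ have dimension at least $m-p$. We check the other hypothesis of theorem \ref{thm:conn}. Fix metrics on $A$ and $M$, and cover $A$ by finitely many compact subsets $C_i$ of charts $A_i$. By compactness there is $\delta>0$ with the following property: if $x\in C_i$ and $d(x,y)\leq\delta$, then $y\in A_i$, and the truth of $\tau_i(x)=\tau_i(y)$ is the same for all $i$ with $x\in C_i$. Next, there is $r>0$ such that for $x\in C_i$ we have $B(f(x),r)\subset U_i$, and the part $R(x)$ of the plaque of $x$ over this ball lies within distance $\delta/2$ of $x$.

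Then $R(x)$ does not depend on $i$. The relation $y\in R(x)$ is open and closed in $\{d(f(x),f(y))<r\}$ for the leaf topology. Restrict it to $H$, and decrease $r$ in order to use the Fubini--Study distance of $P$. Theorem \ref{thm:conn} now shows that $H$ is compact and simply connected, and that $f$ embeds it in $P$.

We continue as in Reeb's stability theorem. A germ of transversal coordinate extends uniquely along paths in $H$. Since $H$ is compact and simply connected, we obtain a transversal coordinate $\tau$ near $H$, constant on $H$. On a fibre of $\tau$ the topology is the leaf topology, so $H$ is open in $(f,\tau)^{-1}(P\x\tau(H))$. Lemma \ref{lem:chart} gives (1).

The set $|D_t|\cap P$ is compact, and it is open in $f^{-1}(P)$ for the leaf topology. It is connected because its irreducible components have dimension greater than $m/2$. This gives (2).

In (3), the germ of the change of transversal coordinate is constant along the connected set $H$. So the two families agree near $f(H)\x\tau(H)$. By (2), both are empty near the rest of $P\x\tau(H)$.
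\end{proof}

Suppose now that $M=M_1\x Y$, with $\PP^m\cong P\subset M_1$. Let $H=|D_t|\cap(P\x\{y\})$ be a component over $P\x\{y\}$. Its \emph{degree} is the restriction of the class of $D_t$ to $H^{2p}(P\x\{y\},\ZZ)=\ZZ$. By proposition \ref{prop:near}, the degree is a well defined and locally constant function on $f^{-1}(P\x Y)$. It may be negative, since $D_t$ need not meet $P\x\{y\}$ properly.

\begin{proposition}\label{prop:hor}
Assume that $Y$ is connected and simply connected. Then there is a chart $(D_t)_{t\in T}$ with $T$ compact and with base $W\x Y$, where $W$ is a connected neighbourhood of $P$, whose part over $P\x Y$ is the union of the components of non-zero degree. If $d(t)$ is the degree of $D_t$ on $P\x\{y\}$, then the class of $[A]$ has degree $\int_Td(t)\,d\mu(t)$ on $P\x\{y\}$.
\end{proposition}

\begin{proof}
Let $A^*$ be the union of the components of non-zero degree. It is open and closed in $f^{-1}(P\x Y)$. Let $\Sigma$ be the quotient of $A^*$ in which each component is collapsed to a point. By proposition \ref{prop:near}, each component has arbitrarily small saturated neighbourhoods, given by charts with base $W'\x U$ and transversal $T'$. So $\Sigma$ is compact and Hausdorff.

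We may take $U$ connected and the degree constant on such a chart. As the degree is not zero, $D_t$ meets $P\x\{y\}$ for every $(y,t)\in U\x T'$. Thus the chart identifies an open subset of $\Sigma$ with the whole of $U\x T'$, and the changes of charts are locally of the form $(\id,\gamma)$. By compactness, every leaf of $\Sigma$ is a covering of $Y$. Since $Y$ is simply connected, the holonomy gives a trivialization $\Sigma\cong Y\x T$, with $T$ compact and measured.

The resulting map $\tau:A^*\to T$ is locally the restriction of a transversal coordinate. These local extensions have the same germs along $A^*$, so they define a transversal coordinate near $A^*$. The map $(f,\tau)$ is injective on $A^*$, because $f$ embeds each component. Lemma \ref{lem:chart}, with $C=P\x Y$, gives the chart.

For the last assertion apply lemma \ref{lem:partition} to $C=P\x\{y\}$, using this chart and finitely many charts of degree zero. Each $\chi_i$ is constant on the connected set $|D_{i,t}|\cap C$. So the class of $\chi_i[D_{i,t}]$ on $C$ is this constant times the degree. The charts of degree zero contribute nothing, and for the first chart the constant is $1$.
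\end{proof}

\begin{proposition}\label{prop:push}
Let $q:M\to B$ and the form $\vartheta$ be as in one of the following cases.
\begin{enumerate}
\item $p=1$, $q$ is the blow-up of a submanifold of codimension at least $5$, and $\vartheta=1$.
\item $q$ is the projection $\PP^m\x B\to B$, all components over its fibres have degree zero, and $\vartheta=\omega_{FS}^{m-p+1}$, where $[\omega_{FS}]$ is the hyperplane class.
\end{enumerate}
Then $q_*([A]\wedge\vartheta)$ is the current of a solenoidal divisor on $B$. Its plaques are the divisors $q_*([D_t]\wedge\vartheta)$, where $D$ runs over the charts of $A$ with base of the form $q^{-1}(U)$.
\end{proposition}

\begin{proof}
Each fibre of $q$ is either a point or a projective space to which proposition \ref{prop:near} applies. Collapse every component over every fibre to a point. As in the previous proof, the quotient $A^\flat$ is compact and Hausdorff, and hence metrizable. A chart with base $q^{-1}(U)$ identifies an open subset of $A^\flat$ with $(q\x\id)(|D|)\subset U\x T$.

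The currents $D'_t=q_*([D_t]\wedge\vartheta)$ are closed, positive, of bidegree $(1,1)$, and continuous in $t$. In case (1) they are clearly divisors. In case (2), no irreducible component of $D_t$ dominates $U$, because the degree is zero. So $D'_t$ is the sum of the images of codimension one of these components, each counted with its multiplicity times the degree of its general fibre.

In both cases $|D'|$ is a closed subset of $(q\x\id)(|D|)$. By proposition \ref{prop:near}(3), these subsets form a closed subset $A'\subset A^\flat$, and the families $D'$ are compatible charts for it. A partition of unity on $A^\flat$ lifts to $A$, and then \eqref{eq:current} gives $[A']=q_*([A]\wedge\vartheta)$.
\end{proof}

\section{Classes in $H^{p,p}(M,\RR)$ which cannot be realized}\label{sec:counter}

We first need a manifold in which the lines of a projective space detect all non-zero closed positive $(1,1)$-currents.

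\begin{lemma}\label{lem:Y}
There is a simply connected projective manifold $Y$ of dimension $8$, with $h^{1,1}(Y)=21$ and Picard number $2$, containing a submanifold $P\cong\PP^4$, such that the class $\ell$ of a line in $P$ is a positive multiple of $\alpha^7$ for an ample class $\alpha$.
\end{lemma}

\begin{proof}
Let $V\subset\PP^3$ be a smooth quartic of Picard number one, with hyperplane class $\eta$. Its Hilbert scheme $V^{[18]}$ of $18$ points is a simply connected projective manifold of dimension $36$. We use the following facts \cite{Be,Fu}. There is a decomposition of Hodge structures $H^2(V^{[18]})=H^2(V)\oplus\ZZ\delta$, where $-\delta$ is the first Chern class of the tautological bundle $\cO^{[18]}$. The quadratic form $\mathsf q(\beta+j\delta)=\beta^2-34j^2$ satisfies $\int a^{36}=c\,\mathsf q(a)^{18}$ for some $c>0$. The class $\alpha=34\eta-\delta$ is very ample by \cite{CG}, since $\cO_V(34)$ is $18$-very ample. Differentiating the last identity at $\alpha$, we find
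\begin{equation}\label{eq:fujiki}
\int\alpha^{35}\cup(\beta+j\delta)=c'\,(\beta\cdot\eta+j),\qquad c'>0.
\end{equation}

Let $\Gamma\subset V$ be a smooth plane section, which has genus $3$. A complete linear system of degree $7$ on $\Gamma$ gives an embedding $i_1:\PP^4\to V^{[7]}$. A general line in it is a map $\phi:\Gamma\to\PP^1$ of degree $7$. On this line, $\beta$ has degree $\beta\cdot\eta$. The tautological bundle restricts to $\phi_*\cO_\Gamma$, which has degree $\chi(\cO_\Gamma)-7=-9$.

Let $\mathfrak m$ be the ideal of a point of $V\setminus\Gamma$. The ideals $\mathfrak m^5\subset\mathcal I\subset\mathfrak m^4$ with $\dim\mathfrak m^4/\mathcal I=1$ give a map $i_2:\PP^4\to V^{[11]}$. On a line, $\beta$ has degree $0$. The tautological bundle is an extension of a trivial bundle by $\mathfrak m^4/\mathcal I=\cO(1)$, so it has degree $1$.

Let $\psi:\PP^4\to\PP^4$ raise the coordinates to the eighth power. Then $z\mapsto i_1(z)\sqcup i_2(\psi(z))$ is an embedding of $\PP^4$ in $V^{[18]}$. Call its image $P$. We have $\delta\cdot\ell=9-8=1$, so $(\beta+j\delta)\cdot\ell=\beta\cdot\eta+j$. By \eqref{eq:fujiki}, $\ell$ is a positive multiple of $\alpha^{35}$.

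Let $Y$ be the intersection of $28$ general members of $|N\alpha|$ containing $P$, for $N$ large. It is smooth outside $P$ by Bertini's theorem. Along $P$, the differentials of the equations are $28$ general sections of a globally generated bundle of rank $32$. They are dependent only in codimension $5$, that is, nowhere on $P$. So $Y$ is smooth. By the Lefschetz theorem it is simply connected and $H^2(Y)=H^2(V^{[18]})$. The lemma follows.
\end{proof}

Let $q:\widetilde Y\to Y\x Y$ be the blow-up of the diagonal, with exceptional divisor $\mathcal E$. Let $\sigma$ denote the exchange of the factors, on $Y\x Y$ and on $\widetilde Y$. We define
$$X=\widetilde Y/\sigma,\qquad\pi:\widetilde Y\to X.$$
This is the Hilbert scheme of two points of $Y$. It is smooth, projective and simply connected, of dimension $16$. The map $\pi^*$ identifies $H^2(X,\RR)$ with the space of classes
\begin{equation}\label{eq:H2}
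q^*(\beta\x1+1\x\beta)+j\,[\mathcal E],\qquad\beta\in H^2(Y,\RR),\ j\in\RR.
\end{equation}
Such a class lies in $\NS(X)_\RR$ if and only if $\beta\in\NS(Y)_\RR$. So $h^{1,1}(X)=22$, and the Picard number of $X$ is $3$.

\begin{theorem}\label{thm:div}
The class of every solenoidal divisor on $X$ lies in $\NS(X)_\RR$.
\end{theorem}

\begin{proof}
Let $A_0$ be a solenoidal divisor on $X$, and write its class as in \eqref{eq:H2}. Pulling back its charts by the finite map $\pi$, we make $A_0\x_X\widetilde Y$ into a solenoidal divisor on $\widetilde Y$. The diagonal has codimension $8$, so proposition \ref{prop:push}(1) gives a solenoidal divisor $A$ on $Y\x Y$ of class $\beta\x1+1\x\beta$.

The divisor $A$ has the following symmetry: \emph{the germ of any plaque at a point of the diagonal is $\sigma$-invariant.} Indeed, $\sigma$ fixes the fibre of $q$ over that point pointwise. In a chart over this fibre, each divisor is locally a pull-back from $X$. So it is $\sigma$-invariant near the fibre, and its direct image is invariant near the point.

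Apply proposition \ref{prop:hor} to $A$, with $M_1=Y$ and $P\cong\PP^4$ as in lemma \ref{lem:Y}. We obtain divisors $D_t$, $t\in T$, on $W\x Y$, with
\begin{equation}\label{eq:degree}
\beta\cdot\ell=\int_Td(t)\,d\mu(t).
\end{equation}
Let $\gamma_t\in\NS(Y)$ be the Chern class of the holomorphic line bundle $\cO(D_t)$ restricted to $\{z\}\x Y$. It is independent of $z\in W$ and locally constant in $t$.

We claim that $\gamma_t\cdot\ell=d(t)$. Consider the divisor $G=D_t-\sigma(D_t)$ on $W\x W$. By the symmetry, its support misses the diagonal. Hence its support misses $P\x P$, because every non-empty hypersurface of $P\x P$ meets the diagonal of $P\x P$. So the class of $D_t$ on $P\x P$ is $\sigma$-invariant. Its two degrees are $d(t)$ and $\gamma_t\cdot\ell$, and the claim follows.

Now consider, on $W\x Y$, the closed current
$$\Theta=[A]-\int_T[D_t]\,d\mu(t).$$
It is positive, since we have subtracted the contribution of one chart of $A$. For almost every $z\in W$, its local potentials are not identically $-\infty$ on $\{z\}\x Y$. So $\Theta$ restricts to a closed positive current $\Theta_z$ on $Y$, of class $\beta-\int_T\gamma_t\,d\mu$. By \eqref{eq:degree} and the claim, this class has degree $0$ on $\ell$. By lemma \ref{lem:Y}, the mass $\int_Y\Theta_z\wedge\alpha^7$ is zero, and therefore $\Theta_z=0$. We conclude that
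$$\beta=\int_T\gamma_t\,d\mu(t)\in\NS(Y)_\RR.\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
Part (1) is a special case of theorem \ref{thm:div}. For (2), let $q:X\x\PP^m\to X$ be the projection, and consider the linear map
$$\Psi:H^{2p}(X\x\PP^m,\RR)\to H^2(X,\RR),\qquad\Psi(a)=q_*\big(a\cup[\omega_{FS}]^{m-p+1}\big).$$
It sends $\beta\x[\omega_{FS}]^{p-1}$ to $\beta$. So it is enough to show that it sends the class of any solenoidal cycle $A$ of codimension $p$ into $\NS(X)_\RR$.

Apply proposition \ref{prop:hor} with $M_1=P=\PP^m$ and with $X$ in the role of $Y$. The components of non-zero degree form an open and closed part of $A$. Its current is an integral of algebraic cycles $D_t$ of $X\x\PP^m$, so $\Psi$ sends its class into $\NS(X)_\RR$. The rest of $A$ is a solenoidal cycle as in proposition \ref{prop:push}(2). Hence $\Psi$ sends its class to the class of a solenoidal divisor on $X$, which lies in $\NS(X)_\RR$ by theorem \ref{thm:div}.
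\end{proof}

\appendix
\section{A connectedness theorem without properness}

Fulton and Hansen \cite{FH} proved that an unramified map from an irreducible projective variety of dimension greater than $m/2$ to $\PP^m$ is an embedding. In section \ref{sec:near} we used a variant for singular and reducible spaces which are not known to be compact. We prove it by a pseudoconcavity argument in the style of Andreotti and Grauert \cite{AG}, without looking for the best bound on $m$.

\begin{theorem}\label{thm:conn}
Let $p\geq1$ and $m\geq3p+1$. Let $H$ be a connected reduced complex space whose irreducible components have dimension at least $m-p$, and let $f:H\to\PP^m$ be holomorphic. Suppose that there are $r>0$ and an open and closed subset $R$ of
$$\{(x,y)\in H\x H\ ;\ d(f(x),f(y))<r\},$$
containing the diagonal, such that $f$ maps each $R(x)=\{y\ ;\ (x,y)\in R\}$ isomorphically onto a closed analytic subset of $B(f(x),r)$. Then $H$ is compact and simply connected, and $f$ is an embedding.
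\end{theorem}

Let $\widetilde H_1,\widetilde H_2$ be the normalizations of two irreducible components $H_1,H_2$ of $H$, possibly equal. Put $V=\widetilde H_1\x\widetilde H_2$, and let $F:V\to\PP^m\x\PP^m$ be the induced map. The space $V$ is normal and connected, of dimension at least $2(m-p)\geq m+2$. By hypothesis, if $U\subset\PP^m\x\PP^m$ is open and has small diameter, then each connected component of $F^{-1}(U)$ is finite over $U$.

On $\PP^m\x\PP^m$ let
$$\varrho([x],[y])=1-\frac{|\langle x,y\rangle|^2}{|x|^2|y|^2},$$
which is the squared sine of the distance. Put $V_c=\{\varrho\circ F<c\}$.

\begin{lemma}\label{lem:local}
Let $0<c<1$. Every point of $\{\varrho=c\}$ has arbitrarily small open neighbourhoods $U$ such that $V'\cap V_c$ is non-empty and connected for each connected component $V'$ of $F^{-1}(U)$.
\end{lemma}

\begin{proof}
We may assume that the point is $([e_0],[y_0])$, with $y_0=\cos\phi\,e_0+\sin\phi\,e_1$ and $0<\phi<\pi/2$. Let $l$ be the line through $[e_0]$ and $[y_0]$. On $l\x l$, in an affine coordinate,
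$$-\log\varrho=-\log|x-y|^2+\log(1+|x|^2)+\log(1+|y|^2)$$
is strictly plurisubharmonic off the diagonal. For $v$ orthogonal to $e_0$ and $e_1$ we have
$$\varrho([e_0+v],[y_0+v])=c-2\cos\phi\,(1-\cos\phi)|v|^2+O(|v|^4).$$
These two sets of directions are orthogonal for the Levi form, by the symmetry $v\mapsto-v$. So the Levi form of $-\log\varrho$ has at least $m+1$ positive eigenvalues, and at least $m$ on the complex tangent space of the level set. Inside the zero set of the Levi polynomial we thus find an $m$-dimensional submanifold on which $\varrho$ has a non-degenerate maximum at our point.

Choose coordinates $(w,\zeta)\in\CC^m\x\CC^m$ in which this submanifold is $\{\zeta=0\}$. Take a product of balls $U=B\x B'$ on which $\varrho$ is strictly concave in $w$, with $B'$ so small that $\varrho<c$ on $(B\setminus\frac12\overline B)\x B'$.

Let $Z$ be an irreducible component of a fibre of $\zeta\circ F:V'\to B'$. It is finite over $B$, hence Stein, and $\dim Z\geq2$. On a normal Stein space of pure dimension at least $2$, holomorphic functions on the complement of a holomorphically convex compact set extend to the whole space \cite[Chapter I, \S\S3--4]{BS}. We apply this to locally constant functions and to the normalization of $Z$. It shows that the part of $Z$ over $B\setminus\frac12\overline B$, which is non-empty, is connected. Every connected component of $Z\cap V_c$ meets this part, by the maximum principle for $-\varrho$. Therefore $Z\cap V_c$ is non-empty and connected.

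Now let $\chi$ be a locally constant function on $V'\cap V_c$. Let $V''$ be the set of smooth points of $V'$ where $\zeta\circ F$ has maximal rank. It is connected and dense, since $V'$ is normal and connected. Through each $v\in V''$ there passes a unique $Z$ as above. Let $\chi'(v)$ be the value of $\chi$ on $Z\cap V_c$. We can join $v$ to $V_c$ by a path in $Z\cap V''$, and by the constant rank theorem this path can be moved to the nearby fibres. So $\chi'$ is locally constant, hence constant. As $\chi=\chi'$ on $V''\cap V_c$, the function $\chi$ is constant.
\end{proof}

\begin{lemma}\label{lem:global}
For $0<c\leq1$, the set $V_c$ is connected or empty.
\end{lemma}

\begin{proof}
First let $c=1$. The slices of $V_1$ in either variable are complements of analytic subsets of $\widetilde H_1$ or $\widetilde H_2$, so each of them is empty, or connected and dense. Given $(x,y),(x',y')\in V_1$, choose $y''$ with $(x,y''),(x',y'')\in V_1$. These four points are joined successively within slices.

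Next let $0<c<1$. We show that a locally constant function $\chi$ on $V_c$ extends to a locally constant function on $V_{c'}$ for some $c'>c$. Cover $\{\varrho=c\}$ by finitely many sets $U_i$ as in lemma \ref{lem:local}. Cover it again by finitely many such sets $U'_j$, so small that any two of them which meet lie in a common $U_i$. The function $\chi$ has a unique locally constant extension over each $U_i$ and over each $U_j'$. Hence the extensions over the $U'_j$ agree on overlaps. This proves the assertion, since $\{\varrho<c\}\cup\bigcup U_j'$ contains $\{\varrho<c'\}$ for some $c'>c$.

Finally suppose that two points of $V_{c_0}$ cannot be joined in $V_{c_0}$. Let $c\geq c_0$ be the infimum of the levels $c'$ such that they can be joined in $V_{c'}$. Since paths are compact, $c<1$ and the points cannot be joined in $V_c$. A locally constant function separating them extends to some $V_{c'}$ with $c'>c$, which is a contradiction.
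\end{proof}

\begin{proof}[Proof of theorem \ref{thm:conn}]
We may assume that $r$ is small. Suppose that $H_1\cap H_2\neq\emptyset$. The preimage of $R$ in $V_{\sin^2r}$ is non-empty, open and closed. By lemma \ref{lem:global} it is the whole set. That is,
\begin{equation}\label{eq:close}
x\in H_1,\quad y\in H_2,\quad d(f(x),f(y))<r\quad\Longrightarrow\quad y\in R(x).
\end{equation}
In particular $f(x)=f(y)$ implies $x=y$. Taking $H_2=H_1$, we see that $H_1$ is covered by finitely many compact sets $R(x)\cap f^{-1}(\overline B(f(x),r/2))$. So each irreducible component of $H$ is compact.

If $H_2$ meets both $H_1$ and $H_3$, then the three projective varieties $f(H_i)$ have a common point, because $3p\leq m$. By \eqref{eq:close} its preimages in the three components coincide, so $H_1$ meets $H_3$. Since $H$ is connected, any two irreducible components meet. Thus \eqref{eq:close} holds for all $x,y\in H$. Therefore $H$ is compact and $f$ is an embedding.

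The compact analytic set $H\subset\PP^m$ is a retract of a neighbourhood, so its universal covering $\widehat H$ extends to a covering of that neighbourhood. Then $\widehat H\to\PP^m$ satisfies the hypotheses of the theorem for a small $r$, with $R(x)$ the part of $\widehat H$ in the sheet through $x$ over $B(f(x),r)$. By what we have just proved, this map is injective. Hence $H$ is simply connected.
\end{proof}

\begin{thebibliography}{MPM}

\bibitem[AG]{AG} A. Andreotti, H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem[Au]{Au} D. Auroux, \emph{Estimated transversality in symplectic geometry and projective maps}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 1--30; arXiv:math/0010052.

\bibitem[BS]{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

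\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[CG]{CG} F. Catanese, L. G\"ottsche, \emph{$d$-very-ample line bundles and embeddings of Hilbert schemes of $0$-cycles}, Manuscripta Math. 68 (1990), 337--341.

\bibitem[De1]{De1} B. Deroin, \emph{Surfaces branch\'ees et sol\'eno\"{\i}des $\varepsilon$-holomorphes}, arXiv:math/0411593.

\bibitem[De2]{De2} B. Deroin, \emph{Laminations dans les espaces projectifs complexes}, arXiv:math/0410376.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem[FSW]{FSW} J. E. Forn\ae ss, N. Sibony, E. F. Wold, \emph{Examples of minimal laminations and associated currents}, arXiv:1002.2779.

\bibitem[Fu]{Fu} A. Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. 10 (1987), 105--165.

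\bibitem[FH]{FH} W. Fulton, J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Ka]{Ka} L. Kaufmann, \emph{Self-intersection of foliated cycles on complex manifolds}, arXiv:1602.07238.

\bibitem[La]{La} L. Laeng, \emph{Estimations spectrales asymptotiques en g\'eom\'etrie hermitienne}, thesis, Universit\'e Joseph Fourier, Grenoble, 2002.

\bibitem[MPM]{MPM} V. Mu\~noz, R. P\'erez Marco, \emph{Ergodic solenoidal homology: Realization theorem}, arXiv:0910.2913.

\bibitem[Po]{Po} D. Popovici, \emph{Transcendental K\"ahler cohomology classes}, Publ. Res. Inst. Math. Sci. 49 (2013), 313--360.

\bibitem[RS]{RS} D. Ruelle, D. Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology 14 (1975), 319--327.

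\bibitem[Sc]{Sc} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\end{thebibliography}

\end{document}
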